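\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prob}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\smin}{s_{\min}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hs}[1]{\lVert#1\rVert_{\mathrm{HS}}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[Singular values with deterministic shifts]{Singular values of
subgaussian matrices\\with deterministic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a square matrix with independent subgaussian entries of mean
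zero and variance one, and let $A$ be any real matrix of the same size.
We show that every expected ordered eigenvalue of $(A+X)^{\top}(A+X)$ is
comparable to the corresponding zero of the expected characteristic
polynomial, with constants depending only on the subgaussian norm. This
proves both conjectures of Hu, Song, and Wu, who treated the smallest
eigenvalue for Gaussian $X$. We also find the order of each zero in terms
of the singular values of $A$.
\end{abstract}
\maketitle

\section{Introduction}
Fix $A\in\R^{n\times n}$, and let $X$ be an $n\times n$ matrix with
independent real entries satisfying
\begin{equation}\label{eq:model}
\E X_{ij}=0,\qquad \E X_{ij}^2=1,\qquad \norm{X_{ij}}_{\psi_2}\le K.
\end{equation}
Write $\lambda_1\le\cdots\le\lambda_n$ for the eigenvalues of
$B=(A+X)^{\top}(A+X)$. For $A=0$ and iid entries, $\lambda_k$ is typically
of order $k^2/n$ \cite{Szarek,RV,Wei,Nguyen}. Smoothed analysis asks what
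happens for a general shift. The lower bound $\lambda_1\gtrsim1/n$ survives
every shift if the noise is Gaussian \cite{SST} or has sufficiently regular
densities \cite{TikhomirovShift}. For noise with atoms it is known when a
fixed proportion of the singular values of $A$ are $O(\sqrt n)$ \cite{JSS},
while the general estimates of \cite{TV} deteriorate with $\norm A$.

The true order of $\lambda_1$ can be much larger than $1/n$. For Gaussian
noise it was recently found by Hu, Song, and Wu \cite{HSW}, in answer to a
problem of Tikhomirov \cite{Tikhomirov}. Their answer uses the polynomial
\[
p_A(x)=\E\det(xI-B),
\]
which is the same for all $X$ satisfying \eqref{eq:model} and has zeros
$0<r_1(A)<\cdots<r_n(A)$. For Gaussian $X$ they proved that
$\E\smin(A+X)\asymp\sqrt{r_1(A)}$ and that $(\E\lambda_k)_k$ majorizes
$(r_k(A))_k$. They conjectured that $\E\lambda_k\asymp r_k(A)$ for every
$k$, first for Gaussian entries and then for all iid subgaussian entries
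\cite[Conjectures~3 and~4]{HSW}. We prove both conjectures. The entries
need not be identically distributed.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on $K$, such that for every
$A\in\R^{n\times n}$, every $X$ satisfying \eqref{eq:model}, and every
$1\le k\le n$,
\begin{equation}\label{eq:main}
c\,r_k(A)\le\E\lambda_k\le C\,r_k(A).
\end{equation}
Moreover, for all $t\ge1$,
\begin{equation}\label{eq:tails}
\Prob\{\lambda_k\ge c\,r_k(A)\}\ge c,\qquad
\Prob\{\lambda_k>Ct^4r_k(A)\}\le e^{-tk}.
\end{equation}
\end{theorem}

In particular, the $k$th smallest singular value of $A+X$ has expectation
of order $\sqrt{r_k(A)}$. Our second theorem makes this order explicit. Let
$a_1\le\cdots\le a_n$ be the squared singular values of $A$. For real
$N>0$, define $\tau_N>0$, $\theta_N$ and $\ell_N$ by
\begin{equation}\label{eq:tau}
\frac N{\tau_N}+\sum_{j=1}^n\frac1{a_j+\tau_N}=1,\qquad
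\theta_N=\frac N{\tau_N},\qquad \ell_N=\theta_N^2\tau_N.
\end{equation}
All three are continuous increasing functions of $N$.

\begin{theorem}\label{thm:zeros}
Let $\nu_k=\sum_{j\ge k}(a_j+\tau_k)^{-2}$ and
$m_k=\min\{a_k,\theta_k/\nu_k\}$. Then, with absolute implied constants,
\[
r_k(A)\asymp\Lambda_k:=\theta_k^2(\tau_k+m_k)\qquad(1\le k\le n).
\]
\end{theorem}

For example, $\Lambda_k\asymp k^2/n$ for $A=0$, and
$\Lambda_k\asymp k^{3/2}n^{-1/2}$ for $A=\sqrt n\,I$. Since $\tau_k\le n+k$,
we always have $\Lambda_k\ge k^2/(2n)$. Thus
\begin{equation}\label{eq:smoothed}
\Prob\{\smin(A+X)\ge c/\sqrt n\}\ge c
\qquad\text{for every }A\in\R^{n\times n},
\end{equation}
which appears to be new even for random signs. The probability here cannot
be brought close to $1$, as observed by Rudelson and by Tao and Vu (see
\cite{JSS,TV}). For instance, take random signs and
$A=L\left(\begin{smallmatrix}0&1\\0&-1\end{smallmatrix}\right)$. Then
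$\det(A+X)=-L(X_{11}+X_{21})+O(1)$, so $\lambda_1=O(L^{-2})$ with
probability $1/2$. We have not optimized the constants or the power $t^4$
in Theorem~\ref{thm:main}.

\subsection*{Outline of the proof}
We compare both $r_k(A)$ and $\lambda_k$ with $\Lambda_k$. The zeros are
handled by differential inequalities along the evolution studied in
\cite{Marcus,HSW}. For the random matrix, orthogonal invariance and Gaussian
comparison are unavailable. Instead we reveal the rows $Y_i=A_i+X_i$ of
$Y=A+X$ one at a time, regarding them as column vectors. When $U$ is the
set of unrevealed rows, we work with
\begin{equation}\label{eq:M}
M=\sum_{i\notin U}Y_iY_i^{\top}
+\frac1\alpha\sum_{i\in U}A_iA_i^{\top}+\rho I.
\end{equation}
If $\alpha=1+\tr M^{-1}$ and $\rho$ is lowered suitably at each step, then
$M^{-1}$ is nearly a martingale. This leads to
\begin{equation}\label{eq:Sigma}
(B+\ell_NI)^{-1}\approx\Sigma_N:=\theta_N^{-1}(A^{\top}A+\tau_NI)^{-1},
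\end{equation}
the usual deterministic equivalent for information-plus-noise matrices
\cite{DS}. Interpolations of this kind were used by Cheng and Montanari
\cite{CM} and by Wang, Lau, and Zhou \cite{WLZ}.

The difficulty is that $\theta_N$ may be arbitrarily small. The process then
crosses about $\log(1/\theta_N)$ scales, and the errors must be summable over
them. We achieve this by choosing the next row greedily and using $\alpha$
as a feedback control. The result is that \eqref{eq:Sigma} holds up to a
constant factor in any fixed direction with probability $1-Ce^{-cN}$,
whatever $n$ and $A$ are. Comparing two values of $N$ gives the upper bound
on $\lambda_k$. A trace estimate gives $\lambda_k\gtrsim\ell_k$ for large
$k$.

Two cases of the lower bound remain. For bounded $k$, we stop the process
early and weight the law of the remaining rows by $(\det Y)^2$. This weight
is taken from \cite{HSW}. We show that at the stopping time it costs only
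bounded relative entropy, so no Littlewood--Offord theory is needed. When
$m_k$ is much larger than $\tau_k$, we use \eqref{eq:M} with $\rho<0$ as a
barrier, in the spirit of \cite{BSS,SV}. Optimizing the barrier over both
parameters produces a submartingale.

Theorem~\ref{thm:zeros} is proved in Section~2 and the resolvent estimate in
Section~3. Sections~4 and~5 contain the two halves of
Theorem~\ref{thm:main}. We write $\norm\cdot$ for Euclidean and operator
norms. The constants $c,C$ and all implied constants depend at most on $K$.

\section{The polynomial evolution and its zeros}

In this section all constants are absolute. We begin with two facts about
the scale $\Lambda_k=\ell_k+\theta_k^2m_k$.

\begin{lemma}\label{lem:scale}
\textup{(i)} If $m_k\ge8\tau_k$ and $y=m_k/8$, then
$1-\sum_{j\ge k}(a_j-y)^{-1}\ge\theta_k/2$.

\textup{(ii)} Let $N=tk$ with $t\ge1$, and let $N'>N$ be the least number
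such that
\begin{equation}\label{eq:doubling}
\theta_{N'}=2000\,\theta_N\qquad\text{or}\qquad
a_k+\tau_{N'}=2000\,(a_k+\tau_N).
\end{equation}
Then $\ell_{N'}\lesssim t^4\Lambda_k$.
\end{lemma}

\begin{proof}
In (i) we have $\tau_k\le y\le a_k/8$. The claim follows from
\eqref{eq:tau} and
\[
\sum_{j\ge k}\Bigl(\frac1{a_j-y}-\frac1{a_j+\tau_k}\Bigr)
\le2y\cdot\frac97\,\nu_k\le\frac{\theta_k}2.
\]
In (ii), monotonicity gives $\tau_N\le t\tau_k$ and $\theta_N\le t\theta_k$.
Hence $\theta_{N'}\lesssim t\theta_k$ and $\tau_{N'}\lesssim t(a_k+\tau_k)$.
It follows that
\[
t\theta_k\gtrsim\theta_{N'}-\theta_k
\ge\sum_{j\ge k}\frac{\tau_{N'}-\tau_k}{(a_j+\tau_{N'})(a_j+\tau_k)}
\gtrsim\frac{(\tau_{N'}-\tau_k)\nu_k}t.
\]
Together these bounds give $\tau_{N'}\lesssim t^2(\tau_k+m_k)$, and (ii)
follows.
\end{proof}

Let $r_1(t)\le\cdots\le r_n(t)$ be the zeros of the polynomial obtained from
$p_A$ by replacing $X$ with $\sqrt t\,X$. Thus $r_j(0)=a_j$ and
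$r_j(1)=r_j(A)$. By \cite[Lemma~5]{HSW} (see also \cite{Marcus}), for $t>0$
they are positive and simple, and they solve
\begin{equation}\label{eq:ode}
\dot z_j=1+2z_j\sum_{l\ne j}\frac1{z_j-z_l}+E_j
\end{equation}
with $E_j=0$.

\begin{lemma}\label{lem:comparison}
Let distinct positive functions $z_j$ solve \eqref{eq:ode}. Let
$\dot\mu=\mu^2$ and $\dot\rho=-2\mu\rho-2\iota$, where $\iota\in\{0,1\}$.
Put
\[
m=\sum_j\frac1{z_j+\rho},\qquad
\mathcal F=\sum_j\Bigl(\frac{2\iota-E_j}{(z_j+\rho)^2}
-\frac{2z_j}{(z_j+\rho)^3}\Bigr).
\]
As long as no denominator vanishes, the inequality $m\le\mu$ is preserved if
$\mathcal F\le0$, and $m\ge\mu$ is preserved if $\mathcal F\ge0$.
\end{lemma}

\begin{proof}
With $y_j=(z_j+\rho)^{-1}$, symmetrization gives
\[
\sum_{j\ne l}\frac{2z_jy_j^2}{z_j-z_l}
=\sum_{j\ne l}y_jy_l\bigl(\rho(y_j+y_l)-1\bigr).
\]
Therefore
$\frac d{dt}(m-\mu)=\bigl(m+\mu-2\rho\sum_jy_j^2\bigr)(m-\mu)+\mathcal F$,
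and an integrating factor finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
By continuity we may assume $0<a_1<\cdots<a_n$. For $0<\theta<1$ and
$u\in\R$, the functions
\[
\beta_t=1-t(1-\theta),\qquad \mu_t=\frac{1-\theta}{\beta_t},\qquad
\rho_t=u\beta_t^2-2\iota t\beta_t
\]
solve the equations for $\mu$ and $\rho$ in Lemma~\ref{lem:comparison}.

First take all the zeros, $(\theta,u)=(\theta_N,\tau_N)$, and $\iota=0$. Then
$m=\mu$ at time zero and $\mathcal F\le0$. Hence, for every $N>0$,
\begin{equation}\label{eq:stieltjes-upper}
\sum_j\frac1{r_j(A)+\ell_N}\le\frac1{\theta_N}-1.
\end{equation}
So fewer than $2N$ zeros lie in $[0,\ell_N]$, which gives
$r_k(A)\ge\ell_{k/2}\ge\ell_k/4$.

If $m_k\ge8\tau_k$, take the zeros with $j\ge k$, for which $E_j\ge0$. Let
$y=m_k/8$, $u=-y$, $\theta=1-\sum_{j\ge k}(a_j-y)^{-1}$, and $\iota=0$. Again
$m\le\mu$, and this prevents $r_k(t)+\rho_t$ from reaching zero. By
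Lemma~\ref{lem:scale}(i), $r_k(A)\ge\theta^2y\gtrsim\theta_k^2m_k$. Thus
$r_k(A)\gtrsim\Lambda_k$ in all cases.

For the upper bound, let $N=4k$ and $(\theta,u)=(\theta_N,\tau_N)$. Take all
the zeros and $\iota=1$. Since $\tau_N\beta_t\ge4$, we have
$\rho_t\ge\tau_N\beta_t^2/2>0$. Hence $\mathcal F\ge0$, and
\begin{equation}\label{eq:stieltjes-lower}
\sum_j\frac1{r_j(t)+\tau_N\beta_t^2/2}\ge\mu_t\qquad(0\le t\le1).
\end{equation}
Choose $N'$ as in \eqref{eq:doubling}. It is enough to show that
$r_k(A)\lesssim\ell_{N'}$.

If $\theta_{N'}=2000\,\theta_N$, then \eqref{eq:stieltjes-upper} and
\eqref{eq:stieltjes-lower} give
\[
\sum_j\Bigl(\frac1{r_j(A)+\ell_N/2}-\frac2{r_j(A)+\ell_{N'}}\Bigr)
\ge\frac1{2\theta_N}.
\]
Every term is at most $2/\ell_N$, and those with $r_j(A)\ge\ell_{N'}$ are
negative. So at least $\ell_N/(4\theta_N)=k$ zeros lie below $\ell_{N'}$.

In the other case $a_k+\tau_N\le\tau_{N'}$. Here we extend to the first $k$
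zeros a differential inequality used for $r_1$ in \cite[Section~4]{HSW}. Put
$\kappa(t)=\int_0^t\sum_{l>k}r_l^{-1}$. By \eqref{eq:stieltjes-lower} and
$\int_0^1\beta_t^{-2}\,dt=1/\theta_N$,
\begin{equation}\label{eq:damping}
\kappa(1)-\kappa(t)
\ge\int_t^1\Bigl(\mu_s-\frac{2k}{\tau_N\beta_s^2}\Bigr)ds
\ge\log\frac{\beta_t}{\theta_N}-\frac12.
\end{equation}
Introduce the new time $s=\int_0^te^{2\kappa}$, and let $T$ be its value at
$t=1$. In this time the functions $z_j=e^{2\kappa}r_j$, $j\le k$, solve
\eqref{eq:ode} with $E_j\le0$. Apply Lemma~\ref{lem:comparison} with
$\iota=0$, $\mu=-1/(T+s)$ and $\rho=-(a_k+kT)(1+s/T)^2$. Initially $m\ge\mu$,
and $\mathcal F\ge0$ while $z_k+\rho<0$. So $m\ge\mu$ persists, and $z_k+\rho$
cannot reach zero. Thus $z_k(T)\le4(a_k+kT)$, and \eqref{eq:damping} gives
\[
r_k(A)\le4e^{-2\kappa(1)}(a_k+kT)\le4e\,(\theta_N^2a_k+k\theta_N)
\le4e\,\theta_N^2(a_k+\tau_N)\le4e\,\ell_{N'}.\qedhere
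\]
\end{proof}

\section{A resolvent estimate}

We use only that the rows $x=X_i$ are independent, have mean zero and
identity covariance, and satisfy
\begin{equation}\label{eq:HW}
\begin{aligned}
\Prob\{|\ip vx|>t\}&\le2\exp(-ct^2/\norm v^2),\\
\Prob\{|x^{\top}Ex-\tr E|>t\}
&\le2\exp\bigl(-c\min\{t^2/\hs E^2,\,t/\norm E\}\bigr)
\end{aligned}
\end{equation}
for all vectors $v$ and matrices $E$. The second line is the Hanson--Wright
inequality \cite{RVHW}. The next row to be revealed is always chosen
measurably from those already seen, so the unrevealed rows remain
independent and keep their laws.

\begin{lemma}\label{lem:row}
Let $M$ be symmetric with inverse $G$, let $\alpha,\omega>0$, and let
$\widetilde M=M-\alpha^{-1}aa^{\top}+\omega^{-1}yy^{\top}$, where $y=a+x$. Put
\begin{gather*}
v=Ga/\alpha,\qquad g=(1-\ip av)/\alpha,\qquad \xi=\ip vx,\\
\zeta=x^{\top}Gx+\omega-\alpha,\qquad D=(1+\xi)^2+g\zeta.
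\end{gather*}
Then $\det\widetilde M=(\alpha/\omega)D\det M$. If $D\ne0$, then
$\omega^{-1}-\omega^{-2}y^{\top}\widetilde M^{-1}y=g/D$, and for every matrix
$L$,
\[
\tr L(G-\widetilde M^{-1})L^{\top}
=\frac{g\norm{LGx}^2+2(1+\xi)\ip{Lv}{LGx}-\zeta\norm{Lv}^2}D.
\]
\end{lemma}

\begin{proof}
The ratio of the determinants is
\[
(1-\alpha^{-1}a^{\top}Ga)(1+\omega^{-1}y^{\top}Gy)
+(\alpha\omega)^{-1}(a^{\top}Gy)^2,
\]
which expands to $(\alpha/\omega)D$. The other two identities are the
logarithmic derivatives of this one, with respect to $\omega$ and with
respect to $M$ in the direction $L^{\top}L$.
\end{proof}

A \emph{state} consists of a set $U\subset\{1,\ldots,n\}$, the revealed rows
$(Y_i)_{i\notin U}$, and two numbers $\alpha,\rho>0$. Let $M$ be given by
\eqref{eq:M}, and put $G=M^{-1}$ and $u=\alpha\rho$. Let $Z$ be the matrix
with rows $Y_i/\sqrt\rho$ for $i\notin U$ and $A_i/\sqrt u$ for $i\in U$. Let
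$P$ be the coordinate projection onto the complement of $U$. Set
\begin{gather*}
Q=(I+Z^{\top}Z)^{-1}=\rho G,\qquad R=(I+ZZ^{\top})^{-1},\\
\Theta=\tr PR,\qquad \psi=\rho+\tr Q-u=\rho(1+\tr G-\alpha).
\end{gather*}
Fix $N\ge1/10$, a sign $\chi\in\{-1,1\}$, a small constant $\delta$ and a large
constant $H$. Put
\[
s=\max\{1,u/N\},\qquad\gamma=\delta s^{-1/8},\qquad\psi_*=\delta\gamma N.
\]
A state is \emph{terminal} if $U=\emptyset$ or $Ns^{1/8}<H$. It is \emph{good}
if
\begin{equation}\label{eq:good}
|\psi-\chi\psi_*|\le\psi_*/2,\qquad|\rho+\Theta-N|\le N/10.
\end{equation}

\begin{proposition}\label{prop:flow}
The constants $\delta,H$ can be chosen, depending only on $K$, so that the
following holds. For all $N\ge1/10$, $\chi=\pm1$ and
$z\in\R^n\setminus\{0\}$, there is a procedure for revealing rows which, with
probability at least $\max\{1/2,1-Ce^{-cN}\}$, stops in a good terminal state
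satisfying $|\alpha\theta_N-1|\le1/10$ and, if $N\ge H$,
\begin{equation}\label{eq:one-sided}
\chi\log\frac{z^{\top}Gz}{z^{\top}\Sigma_Nz}\ge-2.
\end{equation}
\end{proposition}

\begin{proof}
We take $\delta$ small in terms of $K$, and then $H$ large in terms of $K$ and
$\delta$. Constants in this proof do not depend on $H$, and they depend on
$\delta$ only where a subscript says so. Write $N_*=\max\{N,H\}$.

\emph{Step 1: identities.} The matrix
\[
\cG=\begin{pmatrix}I&Z\\-Z^{\top}&I\end{pmatrix}^{-1}
=\begin{pmatrix}R&-ZQ\\QZ^{\top}&Q\end{pmatrix}
\]
satisfies $\norm{\cG p}^2=\norm{\cG^{\top}p}^2=p^{\top}\cG p$ for all $p$,
because $\cG^{-1}-I$ is skew-symmetric. For $i\in U$, let $e_i$ be the $i$th
coordinate vector and put
\[
\eps_i=\frac{R_{ii}}u,\qquad v_i=\frac{QZ^{\top}e_i}{\sqrt u},\qquad
w_i=\frac{\ip z{v_i}^2}{z^{\top}Qz}.
\]
For $a=A_i$, Lemma~\ref{lem:row} has $v=v_i$ and $g=\rho\eps_i$. We have
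\begin{equation}\label{eq:ward}
\norm{v_i}^2+\frac{\norm{Re_i}^2}u=\eps_i\le\frac1u,\qquad
u\sum_{i\in U}v_iv_i^{\top}\preceq Q-Q^2.
\end{equation}
Since $\tr R=\tr Q$, we also have
\begin{equation}\label{eq:index}
u\Bigl(1-\sum_{i\in U}\eps_i\Bigr)=\rho+\Theta-\psi.
\end{equation}
In a good state the right side lies in $[0.8N,1.2N]$. Put $S=N+\tr Q^2$. In a
good nonterminal state it follows that
\begin{equation}\label{eq:sizes}
0.8Ns\le u\le Ns,\qquad u\ge0.8N_*,\qquad S\lesssim u,\qquad
\gamma\sqrt{Nu}\gtrsim\delta H.
\end{equation}

Multiplying $\alpha$ and $\rho$ by factors $1+O(\eta)$, with $\eta$ small,
replaces $Z$ by $TZ$, where $T=I+O(\eta)$ is diagonal. By the resolvent
identity, $\cG$ becomes
$(T\oplus I)^{-1}(\cG+\cG E\cG)(T\oplus I)^{-1}$ with $\norm E\lesssim\eta$. We
obtain the following stability property.
\begin{itemize}
\item[(S)] The numbers $\eps_i,\Theta,S$ and the quadratic form $Q$ change by
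factors $1+O(\eta)$. The numbers $\norm{Qv_i}$, $\norm{PRe_i}/\sqrt u$ and
$\sqrt{w_i}$ change by such a factor and an additive term
$O(\eta\sqrt{\eps_i})$.
\end{itemize}

\emph{Step 2: the procedure.} Start with no row revealed, $u=\tau_N$ and
$\rho=N+\chi\psi_*$. By \eqref{eq:tau}, $\tr Q=\tau_N-N$, so $\psi=\chi\psi_*$
and the state is good. Moreover, $\alpha\theta_N=1+O(\delta^2)$ and
$G=\alpha\theta_N\Sigma_N$. While the state is good and nonterminal, make a
step consisting of the following four operations.

(a) Choose $i\in U$ and write $\eps=\eps_i$. Call the step \emph{early} if
$\sum_{j\in U}\eps_j\ge1/2$, and \emph{late} otherwise. We require
\begin{equation}\label{eq:greedy}
\norm{Qv_i}^2\lesssim\frac{\eps S}u,\qquad
\frac{\norm{PRe_i}^2}u\lesssim\frac{\eps N}u,\qquad
w_i\lesssim\frac\eps u+\frac{\mathbf 1_{\mathrm{late}}}{u|U|}.
\end{equation}
By \eqref{eq:ward} and $R^2\preceq R$, the three left sides have sums over $U$
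at most $S/u$, $\Theta/u$ and $1/u$. In an early step a suitable $i$ therefore
exists by averaging. In a late step \eqref{eq:index} gives $u\le2.4N$. The first
two bounds then hold for every $i$ by \eqref{eq:ward}, and we choose $i$ to
minimize $w_i$.

(b) Let $b=\pm1$ be the sign of $\psi-\chi\psi_*$, with either choice at zero,
and let $\kappa=\eps\gamma\sqrt{NS}$. Keeping $\rho$ fixed, change $\alpha$ so
that $\psi$ becomes $\psi-b\kappa$. To see that this is possible, use
\eqref{eq:ward} to get
\[
-\alpha\,\partial_\alpha\psi=u-u\sum_{j\in U}\norm{v_j}^2
\ge\rho-\psi+\max\{\tr Q^2,\Theta\}\gtrsim S.
\]
By (S), the last bound persists while $\log\alpha$ moves by a small constant
and $\psi$ moves by at most $\kappa\lesssim\delta N$. So the required change
multiplies $\alpha$ by $1+O(\eps\gamma)$.

(c) Keeping $\alpha$ fixed, replace $\rho$ by $(1-\eps)\rho$.

(d) Reveal $x=X_i$ and remove $i$ from $U$.

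Each step lowers $\log u$ by an amount comparable to $\eps$. Hence
$\sum\eps\lesssim1$ over the steps for which $u$ lies in a given dyadic
interval. Over the whole procedure, therefore,
\begin{equation}\label{eq:summable}
\sum\eps\gamma\lesssim\delta.
\end{equation}
In particular, $|\alpha\theta_N-1|\le1/10$ throughout.

\emph{Step 3: the effect of one step.} We condition on the past. Let $G^\circ$
be the resolvent after (b). A prime marks a quantity after (c), and a double
prime marks a quantity after (d). By (S), $\eps'=(1+O(\eps))\eps$, and
\eqref{eq:greedy} also holds for the primed quantities, since
$\eps^3\le\eps/u^2$. From $G'-G^\circ=\eps\rho\,G^\circ G'$ we get
$\psi'=\psi+O(\eps S)$. Thus
\[
|\psi'|\lesssim\min\{S,\varpi u\},\qquad\text{where}\quad
\varpi=\frac{1+\psi_*}u\lesssim\delta\gamma.
\]

We apply Lemma~\ref{lem:row}, with $\omega=1$, to three matrices $L$. Put
\[
F=\sqrt{\rho'}\,LG',\qquad f=Lv_i'/\sqrt{\rho'},\qquad
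\sigma^2=\eps^2\hs F^2+\norm{F^{\top}f}^2+S\norm f^4.
\]
Writing $w=w_i'$ and using \eqref{eq:greedy}, we find:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
L&F&\norm f^2&\hs F^2&\sigma^2\\\hline
\sqrt{\rho'}\,I&Q'&\norm{v_i'}^2&O(S)&O(\eps S/u)\\
\sqrt{\rho'}\,PZ'&PZ'Q'&\norm{PR'e_i}^2/u'&O(N)&O(\eps N/u)\\
z^{\top}/\sqrt{z^{\top}G'z}&z^{\top}Q'/\sqrt{z^{\top}Q'z}&w&\le1&O(\eps^2+w)
\end{array}
\]
In all three cases $\norm F\le1$, $\hs F^2\lesssim S$ and
$\norm f^2\lesssim1/u$. Set
\[
\xi=\ip{v_i'}x,\quad q=x^{\top}Q'x-\tr Q',\quad
D_0=1+\eps'\psi',\quad \beta=\eps'\hs F^2-\psi'\norm f^2.
\]
Then $D_0=1+O(\varpi)$ and $D=D_0+(2+\xi)\xi+\eps'q$. Since $\eps S\lesssim1$,
we have $|\beta|\lesssim1$ and $\eps\beta^2\lesssim\sigma^2$. By \eqref{eq:HW},
the event $\cE=\{|\xi|\le1/10,\ \eps'|q|\le1/10\}$ fails with probability at
most $Ce^{-c/\eps}$. On this event $D\ge1/2$. Operations (c) and (d) give
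\begin{equation}\label{eq:increments}
\begin{aligned}
\tr L(G'-G^\circ)L^{\top}&=(1+O(\eps))\,\eps\hs F^2,\\
\tr L(G''-G')L^{\top}&=-\beta/D_0-\Xi,
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:Xi}
\begin{aligned}
D\,\Xi={}&\eps'\bigl(\norm{Fx}^2-\hs F^2\bigr)
+2(1+\xi)\ip{F^{\top}f}x-q\norm f^2\\
&-\frac\beta{D_0}\bigl((2+\xi)\xi+\eps'q\bigr).
\end{aligned}
\end{equation}
The leading terms in \eqref{eq:increments} cancel, leaving
\begin{equation}\label{eq:net}
\tr L(G''-G^\circ)L^{\top}
=\psi'\norm f^2/D_0+O\bigl(\eps\varpi\hs F^2\bigr)-\Xi.
\end{equation}

By \eqref{eq:Xi}, $\Xi\mathbf 1_{\cE}$ is a sum of five centered linear or
quadratic forms in $x$, each multiplied by a bounded factor. Each factor
differs from a constant by $O(|\xi|+\eps|q|)$, which has $L_2$ norm
$O(\sqrt\eps)$. The coefficients of the forms have Euclidean or
Hilbert--Schmidt norm $O(\sigma)$. The quadratic forms have operator norm
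$O(\sigma_0)$, where $\sigma_0=\min\{\sigma,\eps+\norm f^2\}\lesssim1/u$. So
Cauchy--Schwarz and \eqref{eq:HW} give
\begin{equation}\label{eq:Xi-tail}
|\E[\Xi;\cE]|\lesssim\sqrt\eps\,\sigma,\qquad
\Prob\{\cE,\ |\Xi|>t\}\le Ce^{-c\min\{t^2/\sigma^2,\,t/\sigma_0\}}.
\end{equation}
Consequently,
\begin{equation}\label{eq:mgf}
\E[e^{\lambda\Xi};\cE]
\le\exp\bigl(C|\lambda|\sqrt\eps\,\sigma+C\lambda^2\sigma^2\bigr)
\qquad(|\lambda|\le cu).
\end{equation}
Here one uses a Taylor expansion if $|\lambda|\sigma\le1$ and integrates the
tail otherwise.

We abandon the procedure if $\cE$ fails. When $N\ge H$, we also abandon it if
$|\Xi|>1/4$ for the third choice of $L$. By \eqref{eq:greedy} and
\eqref{eq:Xi-tail}, this happens in a given step with probability at most
$Ce^{-c/\eps}+Ce^{-cu|U|}$. Since $e^{-c/\eps}\lesssim\eps e^{-cu/2}$, the total
probability is at most $Ce^{-cN_*}$. The nonnegative processes below are set
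to zero when the procedure is abandoned.

\emph{Step 4: control of $\psi$.} The first choice of $L$ gives
\[
\psi''=(1-\eps)(\psi-b\kappa)+O(\eps\psi_*+\eps\varpi S)-\Xi.
\]
We have $\eps\psi_*\le\delta\kappa$. By \eqref{eq:sizes}, also
$\eps\sqrt{S/u}=\kappa/(\gamma\sqrt{Nu})\le\delta\kappa$. Hence
\[
\psi''=\psi-b\kappa+O(\delta\kappa)-\Xi,\qquad
\sqrt\eps\,\sigma\lesssim\delta\kappa.
\]
Define the following functions of the state:
\[
\lambda=\delta^2s^{1/4},\qquad h=\lambda\psi_*=\delta^4Ns^{1/8},\qquad
V_\pm=\exp\bigl(\pm\lambda(\psi-\chi\psi_*)-h/2\bigr).
\]
By \eqref{eq:sizes}, we have $\lambda\le cu$,
$\lambda\sigma^2\lesssim\delta\kappa$ and $\lambda\kappa\le\eps u\le1$. In one
step $\lambda$ and $\psi_*$ change by factors $1+O(\eps)$ that do not depend on
$x$. Thus \eqref{eq:mgf} yields
\[
\E[V_\pm'';\cE]\le V_\pm\exp\bigl(\lambda\kappa(\mp b+O(\delta))\bigr)
\le V_\pm+C\eps ue^{-h/2}.
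\]
Indeed, the exponent is negative if $\pm b=1$, and $V_\pm\le e^{-h/2}$
otherwise. Initially $V_\pm=e^{-h/2}$, whereas $V_++V_-\ge1$ if the first
condition in \eqref{eq:good} fails. Note that $u\lesssim(Ns^{1/8})^8$ and that
$Ns^{1/8}\ge N_*$ in every step. Summing over dyadic ranges of $u$, we see
that this condition ever fails with probability at most
$C_\delta e^{-\delta^4N_*/4}$.

\emph{Step 5: control of $\rho+\Theta$.} For the second choice of $L$, whose
nonzero rows are the revealed $Y_j$, we have
$\Theta=n-|U|-\tr LGL^{\top}$. Operation (b) changes $\Theta$ by
$O(\eps\gamma N)$, and (c) lowers $\rho$ by $\eps\rho$. By Lemma~\ref{lem:row},
the new row contributes $\rho'\eps'/D$ to $\Theta''$. So \eqref{eq:net} shows
that the increment of $\rho+\Theta$ is
\[
O(\eps\gamma N)+\Xi+\rho'\eps'(1/D-1/D_0).
\]
The sum of the last two terms has the form \eqref{eq:Xi}, with $\beta$
increased by $\rho'\eps'\lesssim\eps N$. It therefore satisfies \eqref{eq:mgf}
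with $\sigma^2=\eps N/u$. Now take $\lambda=\pm\delta^4N_*/N$. Then
$|\lambda|\le\delta^4s^{1/8}$ in every step, so
$\sqrt\eps\,\sigma+|\lambda|\sigma^2\lesssim\eps\gamma N$. Hence
\[
\exp\Bigl(\lambda(\rho+\Theta)-C|\lambda|N\sum\eps\gamma\Bigr)
\]
is a supermartingale, where the sum runs over the steps made so far. By
\eqref{eq:summable}, the second condition in \eqref{eq:good} ever fails with
probability at most $2e^{-\delta^4N_*/20}$.

\emph{Step 6: control of $z^{\top}Gz$.} Let $N\ge H$, so that
$u^{-1/2}\le\gamma$. For the third choice of $L$ we have
$|\beta|\lesssim\varpi$. On $\cE\cap\{|\Xi|\le1/4\}$, (S) and
\eqref{eq:increments} show that the increment of $\log z^{\top}Gz$ is
\[
(1+O(\delta))\psi'w+O(\eps\gamma)-\Xi+O(\Xi^2).
\]
On this event the variables $\pm\Xi+C\Xi^2$ satisfy the tail bound in
\eqref{eq:Xi-tail} and have mean $O(\sqrt\eps\,\sigma+\sigma^2)$. Take
$\lambda=-\chi\delta^3N$ and use
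$\sqrt\eps\,\sigma\le\eps/\sqrt u+\sqrt u\,\sigma^2$. As in \eqref{eq:mgf}, the
logarithm of the exponential moment of the increment at $\lambda$ is at most
\[
|\lambda|\Bigl(C\eps\gamma
+w\bigl[C(\sqrt u+\delta^3N)-\chi\psi'+C\delta|\psi'|\bigr]\Bigr).
\]
In an early step $w\lesssim\eps/u$, so the term containing $w$ is
$O(\eps\gamma)$. In a late step $u\le2.4N$ and
$\chi\psi'\ge\psi_*/2-C\gtrsim\delta^2N$, so that term is nonpositive. Thus
$\exp(\lambda\log z^{\top}Gz-C|\lambda|\sum\eps\gamma)$ is a supermartingale. By
\eqref{eq:summable}, $\chi\log z^{\top}Gz$ falls by more than $1$ from its
initial value with probability at most $e^{-\delta^3N/2}$. Since initially
$G=(1+O(\delta^2))\Sigma_N$, this gives \eqref{eq:one-sided}.

The exceptional events have total probability at most
$C_\delta e^{-c_\delta N_*}$. This is at most $1/2$ when $H$ is large.
\end{proof}

From now on $\delta$ and $H$ are fixed, and constants may depend on them.

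\begin{corollary}\label{cor:resolvent}
Let $N\ge H$ and $z\ne0$. With probability at least $1-Ce^{-cN}$,
\[
\#\{j:\lambda_j\le\ell_N/2\}<3N,\qquad
\frac1{20}\le\frac{z^{\top}(B+\ell_NI)^{-1}z}{z^{\top}\Sigma_Nz}\le20.
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:flow} once with each sign $\chi$. Since $N\ge H$, a
terminal state has $U=\emptyset$, so $G=(B+\rho I)^{-1}$ and
$\tr Q=\Theta\le1.1N$. By \eqref{eq:index}, $0.8N\le u\le1.2N$, and hence
$\ell_N/2\le\rho\le2\ell_N$. Each eigenvalue of $B$ in $[0,\rho]$ contributes at
least $1/2$ to $\tr Q$, which proves the first claim. The second follows from
\eqref{eq:one-sided}, since $2e^2<20$.
\end{proof}

\section{The upper bound}

\begin{proposition}\label{prop:upper}
For $t\ge1$, we have $\Prob\{\lambda_k>Ct^4\Lambda_k\}\le e^{-tk}$.
\end{proposition}

\begin{proof}
Let $N=C_1tk$ with $C_1\ge H$ large, and choose $N'$ as in
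\eqref{eq:doubling}. Let $\mathcal V$ be spanned by orthonormal eigenvectors of
$A^{\top}A$ for $a_1,\ldots,a_k$. For $j\le k$,
\[
\frac{\theta_{N'}(a_j+\tau_{N'})}{\theta_N(a_j+\tau_N)}
\ge\frac{\theta_{N'}(a_k+\tau_{N'})}{\theta_N(a_k+\tau_N)}\ge2000.
\]
Thus $\Sigma_N\succeq2000\,\Sigma_{N'}$ as quadratic forms on $\mathcal V$.

The unit sphere of $\mathcal V$ in the norm $(z^{\top}\Sigma_Nz)^{1/2}$ has a
$1/100$-net with at most $201^k$ points. Apply Corollary~\ref{cor:resolvent} to
each point, and do the same for $N'$. If $C_1$ is large, all these estimates
hold with probability at least $1-e^{-tk}$. The triangle inequality then gives,
on $\mathcal V$,
\[
(B+\ell_NI)^{-1}\succeq\tfrac1{32}\Sigma_N,\qquad
(B+\ell_{N'}I)^{-1}\preceq21\,\Sigma_{N'}.
\]
So $(B+\ell_NI)^{-1}-2(B+\ell_{N'}I)^{-1}$ is positive definite on
$\mathcal V$ and has at least $k$ positive eigenvalues. Its eigenvalues are
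$(\lambda_j+\ell_N)^{-1}-2(\lambda_j+\ell_{N'})^{-1}$, and these are negative
when $\lambda_j\ge\ell_{N'}$. Hence $\lambda_k<\ell_{N'}\lesssim t^4\Lambda_k$
by Lemma~\ref{lem:scale}(ii).
\end{proof}

\section{The lower bound}

We first treat the smallest eigenvalue, and then the case in which $m_k$
dominates $\tau_k$.

\begin{proposition}\label{prop:least}
We have $\Prob\{\lambda_1\ge c/\tau_{1/10}\}\ge c$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:flow} with $N=1/10$ and $\chi=-1$. With probability
at least $1/2$ we reach a state with
\begin{equation}\label{eq:stopped}
u\le C,\qquad\psi\le-c,\qquad\Theta\le1/2,\qquad c/\tau_{1/10}\le\rho\le1.
\end{equation}
Condition on such a state. It suffices to prove
$\Prob\{\tr B^{-1}\le C/\rho\}\ge c$.

Let $W$ be the matrix of revealed rows, and let $A_U$ have rows
$(A_i)_{i\in U}$. For $\mathcal I\subset\{1,\ldots,n\}$, let
$\Delta_{\mathcal I}$ be the Gram determinant of the rows of $W$ and $A_U$ whose
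indices lie outside $\mathcal I$. Put
$\Omega_w=W(I+A_U^{\top}A_U/w)^{-1}W^{\top}$. Expanding in principal minors and
taking a Schur complement gives
\[
\sum_{\mathcal I}\Delta_{\mathcal I}\,w^{|\mathcal I\cap U|}\,
t^{|\mathcal I\setminus U|}
=\det(wI+A_UA_U^{\top})\det(tI+\Omega_w).
\]
Let $P_0(w)$ and $P_1(w)$ be the coefficients of $t^0$ and $t^1$. Since
$\Theta=\rho\tr(\rho I+\Omega_u)^{-1}\le1/2$, we have $\Omega_u\succeq\rho I$ and
$\tr\Omega_u^{-1}\le1/\rho$. Also $\Omega_w\succeq\min\{1,w/u\}\Omega_u$.
Therefore
\begin{equation}\label{eq:P1}
\frac{wP_1(w)}{P_0(w)}=w\tr\Omega_w^{-1}\le\frac{w+u}\rho.
\end{equation}
Let the columns of $V$ be an orthonormal basis of $\ker W$. Then
$P_0(w)=\Delta_U\det(wI+V^{\top}A_U^{\top}A_UV)$. For $w\ge u$,
\eqref{eq:stopped} gives
\[
\frac{P_0'(w)}{P_0(w)}\le\frac{\tr(V^{\top}Q^{-1}V)^{-1}}u
\le\frac{\tr Q}u\le1+\frac\psi u\le1-c.
\]
So the probability density on $(0,\infty)$ proportional to $e^{-w}P_0(w)$ has
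mean at most $u+1/c\le C$.

Let $c_i$ be the vector of cofactors of the $i$th row of $Y$. Adding a centered
vector with identity covariance to one of $p$ vectors in $\R^n$ increases their
expected Gram determinant by $n-p+1$ times the Gram determinant of the others.
Iterating this, we get
\[
\E(\det Y)^2=\sum_{\mathcal I\subset U}|\mathcal I|!\,\Delta_{\mathcal I},\qquad
\E\norm{c_i}^2=\sum_{\mathcal I\subset U\setminus\{i\}}
(|\mathcal I|+1)!\,\Delta_{\mathcal I\cup\{i\}}.
\]
Thus $\E(\det Y)^2=\int_0^\infty e^{-w}P_0\,dw$, and
\[
\sum_{i\in U}\E\norm{c_i}^2\le\int_0^\infty we^{-w}P_0\,dw,\qquad
\sum_{i\notin U}\E\norm{c_i}^2=\int_0^\infty we^{-w}P_1\,dw.
\]
Put $\kappa_i=\E\norm{c_i}^2/\E(\det Y)^2$. The bound on the mean and
\eqref{eq:P1} give
\begin{equation}\label{eq:kappa}
\sum_{i\in U}\kappa_i\le C,\qquad\sum_{i=1}^n\kappa_i\le\frac C\rho.
\end{equation}

Let $\Prob^*$ have density $(\det Y)^2/\E(\det Y)^2$ with respect to $\Prob$.
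Since $\tr B^{-1}=\sum_i\norm{c_i}^2/(\det Y)^2$, \eqref{eq:kappa} gives
$\E^*\tr B^{-1}\le C/\rho$. So $\mathcal A=\{\tr B^{-1}\le2C/\rho\}$ satisfies
$\Prob^*(\mathcal A)\ge1/2$.

To return to $\Prob$, reveal the rows in $U$ in increasing order. Let
$\mathcal F_i$ be the information available just before row $i$ is revealed.
That row multiplies the conditional density of $\Prob^*$ by
\[
\phi_i=Y_i^{\top}\Gamma_iY_i,\qquad
\Gamma_i=\frac{\E[c_ic_i^{\top}\mid\mathcal F_i]}
{\E[(\det Y)^2\mid\mathcal F_i]}\succeq0.
\]
The conditional mean of $\phi_i$ is $\tr\Gamma_i+A_i^{\top}\Gamma_iA_i=1$. By
\eqref{eq:HW},
\[
\E[\phi_i\log\phi_i\mid\mathcal F_i]\le\Var(\phi_i\mid\mathcal F_i)
\lesssim\hs{\Gamma_i}^2+\norm{\Gamma_iA_i}^2\le\norm{\Gamma_i}\le\tr\Gamma_i.
\]
Moreover $\E^*\tr\Gamma_i\le\kappa_i$. Summing over $i\in U$ and using
\eqref{eq:kappa}, we obtain $\E^*\log(d\Prob^*/d\Prob)\le C$. This relative
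entropy is at least $\Prob^*(\mathcal A)\log(1/\Prob(\mathcal A))-\log2$. Hence
$\Prob(\mathcal A)\ge c$.
\end{proof}

\begin{proposition}\label{prop:gap}
There is a constant $H_1\ge1$, depending only on $K$, with the following
property. If $0<y<a_k$, $\theta=1-\sum_{j\ge k}(a_j-y)^{-1}$ and
$\theta y\ge H_1$, then $\E\lambda_k\gtrsim\theta^2y$.
\end{proposition}

\begin{proof}
Project all rows onto the span of orthonormal eigenvectors of $A^{\top}A$ for
$a_k,\ldots,a_n$, and keep the notation $A_i,X_i,Y_i$. On this space the $X_i$
still have identity covariance and satisfy \eqref{eq:HW}. By the min--max
principle, $\lambda_k\ge\lambda_{\min}(\sum_iY_iY_i^{\top})$.

Each row will receive a number $\omega_i\ge1$ when it is revealed. For
$\alpha\ge2/\theta$ and $\ell>0$, put
\[
\Gamma=\sum_{i\notin U}\frac{Y_iY_i^{\top}}{\omega_i},\qquad
M=\Gamma+\frac1\alpha\sum_{i\in U}A_iA_i^{\top}-\ell I,\qquad
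\vartheta=1-\frac{1+\tr M^{-1}}\alpha.
\]
Let $J$ be a large constant, and let $h(t)=t_+\exp(2J\sqrt{t_+})$. This function
is convex and nondecreasing on $\R$. Define
\[
\Phi=\sup\{\ell\,h(\vartheta):\ \alpha\ge2/\theta,\ \ell>0,\ M\succ0\},
\]
with $\sup\emptyset=0$. Initially the choice $\alpha=2/\theta$, $\ell=y/\alpha$
gives $\vartheta=\theta/2$, so $\Phi\ge\theta^2y/4$. We stop as soon as
\[
\Phi<\theta^2y/8\qquad\text{or}\qquad\Phi\le h(1)\lambda_{\min}(\Gamma).
\]
The second condition holds when $U=\emptyset$. We shall choose the rows and the
$\omega_i$ so that $\Phi$ is a submartingale until we stop. Since
$\lambda_{\min}(\Gamma)\le\lambda_k$, optional stopping then gives
$\theta^2y/4\le\theta^2y/8+h(1)\E\lambda_k$, as required. In the rest of the
proof, constants do not depend on $J$ or $H_1$.

Suppose we have not stopped. Along a maximizing sequence for $\Phi$, the number
$\ell$ eventually exceeds $\lambda_{\min}(\Gamma)$ by a fixed amount. So $\alpha$
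is bounded, and so is $\tr M^{-1}<\alpha$. Hence the supremum is attained. At a
maximizer, put
\[
u=\alpha\ell,\quad Q=\ell M^{-1},\quad S=\tr Q^2,\quad
v_i=M^{-1}A_i/\alpha,\quad\eta=J\sqrt\vartheta.
\]
Note that $h'(\vartheta)/h(\vartheta)=(1+\eta)/\vartheta$. The derivative of
$\ell h(\vartheta)$ in $\ell$ vanishes, and its derivative in $\alpha$ is
nonpositive. These two conditions read
\begin{equation}\label{eq:optimal}
S=\frac{u\vartheta}{1+\eta},\qquad\sum_{i\in U}\norm{v_i}^2\ge1-\vartheta.
\end{equation}
In particular, $S=\alpha\Phi e^{-2\eta}/(1+\eta)\ge e^{-3J}\theta y/4$. We choose
$H_1$ so that this forces $S\ge J^2$.

Since $\Gamma\succeq0$, we have $u\sum_{i\in U}v_iv_i^{\top}\preceq Q+Q^2$. As
$\norm Q\le\sqrt S$, it follows that
\[
\norm{v_i}^2\le\frac{2S}u,\qquad
\sum_{i\in U}\norm{Qv_i}^2\le\frac{2S^2}u\le2\vartheta S.
\]
Choose $i\in U$ such that $v=v_i$ satisfies
\begin{equation}\label{eq:gap-greedy}
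\norm{Qv}^2\le4\vartheta S\norm v^2.
\end{equation}
If $\vartheta\le1/2$, such an index exists by \eqref{eq:optimal} and averaging.
Otherwise every index works. Reveal $x=X_i$, and set
$\omega_i=1+\alpha(\vartheta-\vartheta_*)$, where
$\vartheta_*=\min\{\vartheta,1/2\}$.

Apply Lemma~\ref{lem:row} with $a=A_i$. Put $p=g/\ell$ and
$\eps=\norm v^2+up^2$. Evaluating $M\succeq\alpha^{-1}A_iA_i^{\top}-\ell I$ on
$v$ gives the first of the inequalities
\begin{equation}\label{eq:gap-ward}
up^2-\norm v^2\le p\le1/u,
\end{equation}
and the second holds because $M\succ0$. Thus $\eps\le5S/u\le5\sqrt\vartheta/J$.
With $q=x^{\top}Qx-\tr Q$, we have
\[
D=D_0+(2+\xi)\xi+pq,\qquad D_0=1-pu\vartheta_*\ge1/2.
\]
By \eqref{eq:HW}, $\norm{D-D_0}_{L_4}\lesssim\sqrt\eps$. So the event
$\cE=\{|D-D_0|\le D_0/2\}$ satisfies $\Prob(\cE^c)\le C\eps^2/D_0\le1/2$.

Keep $\alpha$ and $\ell$ fixed. The new matrix $\widetilde M$ has at most one
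nonpositive eigenvalue. On $\cE$ its determinant is positive, so
$\widetilde M\succ0$. By Lemma~\ref{lem:row}, the new value $\widetilde\vartheta$
satisfies $u(\widetilde\vartheta-\vartheta)/S=(\beta+\Xi)/D$, where now
\[
\beta=p+\frac{u\vartheta_*}S\norm v^2,\qquad
\Xi=\frac{p(\norm{Qx}^2-S)+2(1+\xi)\ip{Qv}x-q\norm v^2}S.
\]
By the convexity of $h$ and \eqref{eq:optimal}, the new potential satisfies
\[
\widetilde\Phi\ge\Phi\Bigl(1+\frac{\beta+\Xi}D\Bigr)\mathbf 1_{\cE}.
\]
For $J\ge5$, \eqref{eq:optimal} and \eqref{eq:gap-ward} give
\[
\beta\ge up^2+\Bigl(\frac{(1+\eta)\vartheta_*}\vartheta-1\Bigr)\norm v^2
\ge\eps\sqrt\vartheta.
\]
On the other hand, \eqref{eq:HW}, \eqref{eq:gap-greedy} and $S\le u\vartheta$ give
\[
\norm\Xi_{L_2}\lesssim|p|+\frac{\norm{Qv}}S+\frac{\norm v^2}{\sqrt S}
\lesssim\sqrt{\frac{\eps\vartheta}S},\qquad
|\E\Xi|=\frac{2v^{\top}Qv}S\lesssim\eps\sqrt{\frac\vartheta S}.
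\]
Finally, $|\mathbf 1_{\cE}/D-1/D_0|\le2|D-D_0|/D_0^2$. By Cauchy--Schwarz, the
conditional expectation of the new potential therefore satisfies
\[
\frac{\E\widetilde\Phi}\Phi
\ge1+\frac1{D_0}\Bigl(\frac{\eps\sqrt\vartheta}3-C\eps^2
-C\eps\sqrt{\frac\vartheta S}\Bigr)
\ge1+\frac{\eps\sqrt\vartheta}{D_0}\Bigl(\frac13-\frac CJ\Bigr).
\]
This is at least $1$ when $J$ is large in terms of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:zeros}, we may replace $r_k(A)$ by $\Lambda_k$.
Proposition~\ref{prop:upper} gives the upper tail in \eqref{eq:tails}. It also
gives $\E\lambda_k\lesssim\Lambda_k$ and $\E\lambda_k^2\lesssim\Lambda_k^2$.

Let $k_0$ be a large constant. If $k\ge k_0$, Corollary~\ref{cor:resolvent} with
$N=k/3$ shows that $\lambda_k\ge\ell_{k/3}/2\ge\ell_k/18$ with probability at
least $1/2$. If $k<k_0$, then $\ell_k\le k_0^2/\tau_{1/10}$, and we use
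Proposition~\ref{prop:least} and $\lambda_k\ge\lambda_1$. In both cases
$\E\lambda_k\gtrsim\ell_k$.

If $m_k\le16H_1\tau_k$, then $\Lambda_k\lesssim\ell_k$. Otherwise
Lemma~\ref{lem:scale}(i) allows us to apply Proposition~\ref{prop:gap} with
$y=m_k/8$, and we get $\E\lambda_k\gtrsim\theta_k^2m_k$. Thus
$\E\lambda_k\gtrsim\Lambda_k$, which proves \eqref{eq:main}. The first bound in
\eqref{eq:tails} now follows from the Paley--Zygmund inequality.
\end{proof}

\end{document}
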